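\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QS}{Q\mathcal{S}}
\newcommand{\DM}{\overline{M}_{0,5}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the quantum Cartan relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wilkins's quantum Cartan relation for all closed monotone symplectic manifolds. The two expressions that it compares come from two involutions on one space of triples of holomorphic spheres, and we compute both with Steenrod's external square. The correction term comes from an Euler class on $\mathbb{CP}^1$. The proof uses no Morse theory and no chain-level operations.
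\end{abstract}

\maketitle

\section{Introduction}

We first recall why the classical Cartan relation holds. All coefficients are $\Z/2$. For $x\in H^*(M)$, the class $x\times x$ has a natural lift $P(x)\in H^*_{\Z/2}(M\times M)$, its external square. Restricting $P(x)$ to the diagonal gives the total Steenrod square
$$Sq(x)=\sum_i Sq^{|x|-i}(x)\,h^i\in H^*(M)[h],\qquad |h|=1.$$
Since $P$ is multiplicative,
\begin{equation}\label{eq:classical}
Sq(x\cup y)=Sq(x)\cup Sq(y).
\end{equation}

Now let $M$ be a closed monotone symplectic manifold. Counts of holomorphic spheres deform the cup product to the quantum product $*$ on $QH^*(M)=H^*(M)[[T]]$. Fukaya \cite{fukaya} proposed a similar deformation of $Sq$ and asked what becomes of the classical relations. Wilkins \cite{wilkins} constructed such an operation,
$$\QS:QH^*(M)\to QH^*(M)[h],$$
and observed that it need not be multiplicative.

\begin{exmpl}[{\cite[Example 1.1]{wilkins}}]
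The generator $x\in H^2(\mathbb{CP}^1)$ has $x*x=T$ and $\QS(x)=xh^2+T$. So $\QS(x*x)=T^2$ differs from $\QS(x)*\QS(x)$ by $Th^4$.
\end{exmpl}

Wilkins expressed the difference using the space $\DM$ of stable genus zero curves with marked points $z_0,\dots,z_4$, on which $\Z/2$ acts by the permutation $(12)(34)$. His result \cite[Theorem 1.2]{wilkins} is the theorem that we reprove.

\begin{thm}[Quantum Cartan relation]\label{thm:main}
For every closed monotone symplectic manifold $M$ and all $x,y\in QH^*(M)$,
$$\QS(x*y)=\QS(x)*\QS(y)+\sum_{i,j}q_{i,j}(W_0\times D^{i-2,+})(x,y)\,h^i,$$
where
$$q_{i,j}:H_*^{\Z/2}(\DM)\otimes QH^*(M)\otimes QH^*(M)\to QH^*(M)$$
are the homomorphisms of Definition \ref{defn:q}. Moreover, $q_{i,j}(W_0\times D^{i-2,+})$ vanishes unless $i\ge2$ and $j>0$.
\end{thm}

Here $W_0\cong\mathbb{CP}^1$ is the boundary divisor on which a node separates $z_1,z_2$ from $z_0,z_3,z_4$. The set $D^{k,+}$ is a hemisphere of $S^k$, so $W_0\times D^{k,+}$ stands for the cycle $W_0\times_{\Z/2}S^k$. It is empty for $k<0$.

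The proof in \cite{wilkins} identifies $\QS(x)*\QS(y)$ and $\QS(x*y)$ with counts of curves over two fixed points $m_1,m_2\in\DM$. It does so with two cobordisms of Morse flow trees, each using seven families of Morse functions, and an intersection argument in the parameter space. It then relates $m_1$ to $m_2$ by cellular chains and a study of the fixed locus. Seidel and Wilkins \cite{SW} later deduced a Cartan formula for every prime from identities for two further operations, $Q\Sigma$ and $Q\Pi$, which are also constructed by Morse theory. A direct argument for odd primes is sketched in \cite[Section 4c]{survey}.

We keep Wilkins's plan of comparing $m_1$ with $m_2$ through $W_0$, but carry it out in cohomology, where $P$ does most of the work. Each of the curves $m_1,m_2$ normalises to three $3$-pointed spheres. On the normalisation we scale the perturbation of the Cauchy--Riemann equation to zero. What remains in both cases is $\cN\times\cN\times\cN$, where $\cN$ is the ordinary moduli space defining $*$, and only the involution differs. The two identifications then follow from formal properties of $P$ (Lemma \ref{lem:values}). The relation between $m_1$ and $m_2$ needs one explicit path and one Euler class (Lemma \ref{lem:top}).

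The tools are not new. The use of $P$ is due to Steenrod \cite{SE}, and for its geometric form see \cite{quillen}. Treating Gromov--Witten invariants as classes that split at nodes goes back to \cite{KM,RT}, and a cohomological description of $q_{i,j}$ is noted in \cite[Remark 5.4]{wilkins}. The Euler class identity is the simplest case of equivariant localisation, and appears in cellular form in \cite{wilkins,SW}.

Sections \ref{sec:prelim} and \ref{sec:QS} contain background, and Section \ref{sec:cartan} contains the proof. Appendix \ref{app} checks transversality. The analytic results quoted are the standard non-equivariant theorems on compactness, regularity and gluing. We use the definitions of \cite{wilkins} but none of its results, and we do not discuss its quantum Adem relations.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\dim M=2n$ and $G=\Z/2=\langle\iota\rangle$. The Gysin map of a proper map $f$ between manifolds is written $f_!$.

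\subsection{Equivariant Cohomology}\label{subsec:equiv}
Fix an even integer $K>8n$. For a $G$-manifold $X$ put $X_G=X\times_GS^K$ and $H^*_G(X)=H^*(X_G)$, and likewise for homology. In degrees below $K$ these are the usual equivariant groups. This suffices, because for $x,y\in H^*(M)$ the identity in Theorem \ref{thm:main} has degree at most $8n$.

If $X$ is closed, $\int_X:H^*_G(X\times Y)\to H^*_G(Y)$ denotes the Gysin map of the projection. If $G$ acts trivially on $Y$, then $H^*_G(Y)=H^*(Y)[h]/(h^{K+1})$, and in terms of slant products
\begin{equation}\label{eq:slant}
\int_X\theta=\sum_{i=0}^K\big(\theta/[X\times_GS^i]\big)\,h^i.
\end{equation}
We often name factors of a power of $M$ by their labels, as in $\int_{12}$.

A \emph{transfer} is a class pushed forward along the double cover $X\times S^K\to X_G$. Transfers form an ideal, preserved by equivariant pullbacks and Gysin maps. For a trivial action, transfers of degree less than $K$ vanish: every class of such a degree on $X\times S^K$ is a pullback, and pushing a pullback forward multiplies it by $2$.

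\subsection{The Steenrod Squares}
Let $G$ act on $X\times X$ by exchanging the factors. The external square $P:H^k(X)\to H_G^{2k}(X\times X)$ is natural, is also defined for pairs of spaces, and lifts $a\mapsto a\times a$. The class $P(a+b)+P(a)+P(b)$ is a transfer, and
\begin{equation}\label{eq:P}
P(ab)=P(a)P(b),\qquad P(f_!a)=(f\times f)_!P(a)
\end{equation}
for smooth proper $f$. See \cite[Chapter VII]{SE}. The last formula holds, also with supports, because $P$ is multiplicative and takes the Thom class of a bundle $V$ to that of $(V\times V)_G$, as one sees on a fibre.

\subsection{Pseudocycles}
A subset of a smooth manifold $X$ has \emph{dimension at most $d$} if it is covered by countably many smooth images of manifolds of dimension at most $d$. Suppose that $L\subset A\subset X$ are closed, that $L$ has dimension at most $d-2$, and that $c=\dim X-d$. Generic discs of dimension at most $c+1$ miss $L$, so $H^i(X,X-L)=0$ for $i\le c+1$. Hence restriction gives isomorphisms
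\begin{equation}\label{eq:small}
H^c(X)\cong H^c(X-L),\qquad H^c(X,X-A)\cong H^c(X-L,X-A).
\end{equation}

\begin{defn}
A \emph{$d$-dimensional pseudocycle} is a continuous map $f:Z\to X$, together with a closed \emph{exceptional set} $L\subset X$ of dimension at most $d-2$, such that over $X-L$ the map $f$ is proper and its domain is a topological $d$-manifold. Its class $[f]\in H^c(X)$, also written $[Z]$, is the unique extension of $f_!1\in H^c(X-L)$.
\end{defn}

Enlarging $L$ does not change $[f]$. For smooth pseudocycles in the sense of \cite[Section 6.5]{MS}, this is the class given by intersection numbers.

Let $Y\subset X$ be a properly embedded submanifold of codimension $r$. We call $f$ \emph{transverse} to $Y$ if, over $X-L$, the submanifold $Y$ is locally the zero set of $r$ coordinates whose pullbacks are part of a topological chart on $Z$. A pair $(Y,p)$, with $p:Y\to X'$ smooth and proper, is \emph{admissible} if $f$ is transverse to $Y$ and $p(L\cap Y)$ has dimension at most $d-r-2$.

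\begin{lemma}\label{lem:restrict}
If $(Y,p)$ is admissible, then $p\circ f:f^{-1}(Y)\to X'$ is a pseudocycle with class $p_!([f]|_Y)$.
\end{lemma}
\begin{proof}
By \eqref{eq:small} we may work over $X'-p(L\cap Y)$, where all the maps are proper. By transversality the Thom class of $Y$ pulls back to that of $f^{-1}(Y)$, so $(f_!1)|_Y=(f|_{f^{-1}(Y)})_!1$. Now apply $p_!$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $f:Z\to X$ and $f':Z'\to X'$ be smooth pseudocycles.
\begin{enumerate}
\item If both are equivariant, then $[(Z\times Z')_G]=[Z_G]\,[Z'_G]$ in $H_G^*(X\times X')$.
\item If $G$ exchanges the factors of $Z\times Z$, then $[(Z\times Z)_G]=P([Z])$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2) put $f'=f$. Let $A=f(Z)\cup L$ and $A'=f'(Z')\cup L'$. Then $f\times f'$ is a pseudocycle with exceptional set $L''=(L\times A')\cup(A\times L')$. By \eqref{eq:small}, both sides of each formula lift to classes supported on $(A\times A')_G$, and we may compare the lifts after deleting $L''$. By excision we may then restrict to $(X-L)\times(X'-L')$. There $f$ and $f'$ are proper, so (1) is the product formula for Gysin maps and (2) is \eqref{eq:P}.
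\end{proof}

\subsection{The Quantum Cup Product}\label{subsec:product}
Let $N$ be the minimal Chern number of $M$, and let $|T|=2N$. A map from a union of spheres has \emph{energy} $j$ if its Chern number is $jN$. By monotonicity, $j$ determines the symplectic area, and nonconstant holomorphic spheres have positive energy. (If $c_1$ vanishes on $\pi_2(M)$, only $j=0$ occurs.) Fix a generic compatible almost complex structure $J$.

\begin{Fact}[{\cite[Proposition 6.1.2, Theorem 6.2.6]{MS}}]\label{fact:simple}
The simple $J$-holomorphic stable maps of genus zero and energy $j$, with $k$ marked points and $e$ nodes, are regular and form a manifold of dimension $2n+2jN+2k-6-2e$. Any stable map that is not simple has the same values at the marked points as a simple one of smaller positive energy.
\end{Fact}

For $j>0$ let $\cN_j$ be the space of simple $J$-holomorphic maps of energy $j$ from a sphere with marked points $z_0,z_1,z_2$. Let $\cN_0=M$ be the space of constant maps. By Fact \ref{fact:simple} and Gromov compactness, evaluation $\cN_j\to M^3$ is a smooth pseudocycle of dimension $2n+2jN$. Its exceptional set is the image of all other $3$-pointed stable maps of energy $j$. Put $\phi_j=[\cN_j]$ and $\phi=\sum\phi_jT^j$. The quantum product is
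$$x*y=\sum_j(x*_jy)\,T^j,\qquad x*_jy=\int_{12}\phi_j\cdot(1\times x\times y).$$

\section{Quantum Steenrod Square via the external square}\label{sec:QS}

The M\"obius involution that fixes $z_0$ and exchanges $z_1,z_2$ acts on $\cN_j$, and evaluation is equivariant. Put $\Phi=\sum_j[(\cN_j)_G]\,T^j\in H^*_G(M\times M^2)[T]$.

\begin{defn}[Quantum Steenrod Square]\label{defn:QS}
For homogeneous $x\in H^*(M)$ let
$$\QS(x)=\int_{12}\Phi\cdot P(x).$$
This is additive in $x$, since transfers contribute zero. Extend it additively to $QH^*(M)$, with $\QS(xT^k)=\QS(x)T^{2k}$.
\end{defn}

The $T^0$ term is $Sq(x)$, because $\cN_0$ is the diagonal of $M^3$.

\begin{rmk}\label{rmk:same}
This is the operation of \cite[Section 4.1]{wilkins}. There one takes cycles $X_v$ dual to $x$, depending on $v\in S^\infty$, and a cycle $Z$ dual to a test class $z$. The coefficient of $h^iT^j$, paired with $z$, is defined as the intersection number of $\cN_j\times_GS^i$ with
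$$Z\times\Big(\bigcup_{v\in S^i}X_v\times X_{-v}\times\{v\}\Big)\Big/G.$$
Since $S^i$ contracts in $S^\infty$, the family $X_v$ is homotopic to a constant one. So this cycle is dual to $z\cdot P(x)$, and the two definitions agree by \eqref{eq:slant}.
\end{rmk}

\section{The Quantum Cartan relation}\label{sec:cartan}

Let $\cC=\overline M_{0,6}\to\DM$ be the universal curve, with fibres $C_m$, and let $\iota=(12)(34)$ act on both spaces. We use two fixed points $m_1,m_2\in\DM$. Each is a curve with three components and two nodes $a,b$. The special points on the components are
\begin{equation}\label{eq:trees}
\begin{aligned}
m_1&:\quad(0,a,b),\quad(a,1,2),\quad(b,3,4),\\
m_2&:\quad(0,a,b),\quad(a,1,3),\quad(b,2,4).
\end{aligned}
\end{equation}

As in \cite{RT,SW}, we make counts of curves transverse with an \emph{inhomogeneous term}, that is, a smooth family of antilinear maps $\nu(z,p):T_z\cC\to T_pM$. Remark \ref{rmk:unperturbed} compares this with the unperturbed count. Choose such terms $\nu_v$, depending smoothly on $v\in S^K$, with $\nu_{-v}=\iota^*\nu_v$. For $s\in\R$ consider the equation
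\begin{equation}\label{eq:CR}
\bar\partial_Ju(z)=s\,\nu_v(z,u(z)).
\end{equation}

Let $\cM_j$ be the space of triples $(m,v,u)$, where $m\in\DM$ and $u:C_m\to M$ is a solution of energy $j$ with $s=1$. For $m\in\{m_1,m_2\}$, let $\widetilde\cM_j(m)$ be the space of triples $(s,v,u)$, where $u$ is a solution of energy $j$ on the normalisation $\widetilde C_m$. The group $G$ acts freely on both spaces, by $m\mapsto\iota m$, $v\mapsto-v$ and $u\mapsto u\circ\iota$. Evaluating at the five marked points of $C_m$, or at the nine special points of $\widetilde C_m$, gives maps
$$ev:\cM_j/G\to(\DM\times M^5)_G,\qquad
\widetilde{ev}:\widetilde\cM_j(m)/G\to\R\times(M^9)_G.$$
Let $M^7\subset M^9$ be the subset on which the two values at each node agree. Its factors are labelled $0,\dots,4,a,b$. Let $p:(M^7)_G\to(M^5)_G$ forget $a$ and $b$.

The next statement is the usual dimension count for monotone manifolds. It is proved in Appendix \ref{app}.

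\begin{propn}\label{propn:cycles}
For generic $\nu$ and all $j\ge0$, the maps $ev$ and $\widetilde{ev}$ are pseudocycles, and $ev$ has dimension $K+4+2n+2jN$. Moreover:
\begin{enumerate}
\item $\big((B\times M^5)_G,\mathrm{id}\big)$ is admissible for $ev$ when $B$ is $\{m_1\}$, $\{m_2\}$ or $W_0$;
\item $\big(\{0\}\times(M^9)_G,\mathrm{id}\big)$ and $\big(\{1\}\times(M^7)_G,p\big)$ are admissible for $\widetilde{ev}$.
\end{enumerate}
\end{propn}

Put $\Omega=\sum_j[\cM_j/G]\,T^j$. For homogeneous $x,y\in H^*(M)$ put
$$\Theta(x,y)=\sum_j\Theta_j(x,y)\,T^j=\int_{1234}\Omega\cdot P(x)^{12}P(y)^{34}\ \in\ H^*_G(\DM\times M)[T].$$
Superscripts indicate the factors from which a class is pulled back. The class $\Theta(x,y)$ has degree $2|x|+2|y|<K$.

\begin{defn}\label{defn:q}
For a cycle $W$ in $\DM\times_GS^i$, let
\begin{equation}\label{eq:q}
q_{i,j}(W)(x,y)=\big(\Theta_j(x,y)/[W]\big)\,T^j.
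\end{equation}
This depends linearly on $[W]\in H_*^G(\DM)$, and is zero if $\dim W>8n$. To obtain a homomorphism on the tensor product, use \eqref{eq:q} on a homogeneous basis of $H^*(M)$ and extend additively, with a factor $T$ in an input giving $T^2$ in the output.
\end{defn}

As in Remark \ref{rmk:same}, pairing \eqref{eq:q} with $z$ gives the count of \cite[Definition 5.2]{wilkins}. It is the number of $[m,v,u]$ such that $[m,v]\in W$ and $u$ sends $z_0,\dots,z_4$ to $Z,X_v,X_{-v},Y_v,Y_{-v}$. For $W=W_0\times D^{i-2,+}$, this is a count of nodal curves, by Proposition \ref{propn:cycles}(1) and Lemma \ref{lem:restrict}. For this $W$ we will see that \eqref{eq:q} is already additive in $x$ and $y$, so the basis plays no role.

\begin{lemma}\label{lem:values}
$\Theta(x,y)|_{m_1}=\QS(x)*\QS(y)$ and $\Theta(x,y)|_{m_2}=\QS(x*y)$.
\end{lemma}
\begin{proof}
Let $m$ be $m_1$ or $m_2$. Since $\R$ is contractible, we can regard $\Psi=\sum_j[\widetilde\cM_j(m)/G]\,T^j$ as a class on $(M^9)_G$. Apply Lemma \ref{lem:restrict} to the pairs in Proposition \ref{propn:cycles}. At $s=1$, a solution on $\widetilde C_m$ whose values match at the nodes is a solution on $C_m$. At $s=0$, a solution is a triple of $J$-holomorphic spheres, and the multiple covers can be put in the exceptional set. Therefore
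\begin{equation}\label{eq:split}
\Omega|_m=\int_{ab}\Psi|_{M^7},\qquad
\Psi=\sum_r\Big[\Big(\bigsqcup_{j+k+l=r}\cN_j\times\cN_k\times\cN_l\Big)_G\Big]\,T^r,
\end{equation}
with the components ordered as in \eqref{eq:trees}. It remains to read off the action of $\iota$.

For $m_1$, the involution is the identity on the first component, and exchanges the two marked points on each of the others. Lemma \ref{lem:product}(1) gives $\Psi|_{M^7}=\phi^{0ab}\,\Phi^{a12}\,\Phi^{b34}$. Hence
$$\Theta(x,y)|_{m_1}=\int_{ab}\phi^{0ab}\Big(\int_{12}\Phi^{a12}P(x)^{12}\Big)\Big(\int_{34}\Phi^{b34}P(y)^{34}\Big)=\QS(x)*\QS(y).$$

For $m_2$, the involution exchanges $a$ and $b$ on the first component, and exchanges the other two components. The terms of \eqref{eq:split} with $k\ne l$ are exchanged in pairs. Their sum is thus a transfer, and contributes zero to $\Theta(x,y)|_{m_2}\in H^*_G(M)[T]$. By Lemma \ref{lem:product}, the remaining terms sum to $\Phi^{0ab}\sum_kP(\phi_k)T^{2k}$, where $P(\phi_k)$ lives on the two copies of $M^3$ labelled $(a,1,3)$ and $(b,2,4)$. By \eqref{eq:P},
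$$\int_{1234}P(\phi_k)\,P(x)^{12}P(y)^{34}=\int_{1234}P\big(\phi_k\cdot(1\times x\times y)\big)=P(x*_ky)^{ab}.$$
Hence
\[
\Theta(x,y)|_{m_2}=\sum_kT^{2k}\int_{ab}\Phi^{0ab}P(x*_ky)^{ab}=\sum_k\QS(x*_ky)\,T^{2k}=\QS(x*y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:top}
Every $\theta\in H^*_G(\DM\times M)$ satisfies $\theta|_{m_2}=\theta|_{m_1}+h^2\int_{W_0}\theta$.
\end{lemma}
\begin{proof}
On $W_0$, normalise $(z_0,z_3,z_4)=(\infty,1,-1)$, and let $w=w_1/w_0$ be the point at which the component containing $z_1,z_2$ is attached. This identifies $W_0$ with $\mathbb{CP}^1$, and $\iota$ acts by $(w_0,w_1)\mapsto(w_0,-w_1)$. The fixed point $w=\infty$ is $m_1$. Call the fixed point $w=0$ by the name $m_3$.

Let $\C_-$ be the complex sign representation, whose mod $2$ Euler class is $h^2$. Then $w_0$ is an invariant section of $\mathcal O(1)$ cutting out $m_1$, and $w_1$ is an invariant section of $\mathcal O(1)\otimes\C_-$ cutting out $m_3$. Euler classes of complex line bundles add, so $[m_3]=[m_1]+h^2$ in $H^2_G(W_0)$. Multiplying by $\theta$ and integrating gives
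$$\theta|_{m_3}=\theta|_{m_1}+h^2\int_{W_0}\theta.$$

Finally, the curves $(z_0,\dots,z_4)=(\infty,r,-r,1,-1)$ with $0<r<1$ are fixed by $\iota$, via $z\mapsto-z$. They tend to $m_3$ as $r\to0$ and to $m_2$ as $r\to1$. So $\theta|_{m_3}=\theta|_{m_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x,y\in H^*(M)$ be homogeneous. Lemmas \ref{lem:values} and \ref{lem:top} give
$$\QS(x*y)=\QS(x)*\QS(y)+h^2\int_{W_0}\Theta(x,y).$$
By \eqref{eq:slant} and \eqref{eq:q}, the last term is
$$\sum_{i\ge2,\ j\ge0}q_{i,j}(W_0\times D^{i-2,+})(x,y)\,h^i.$$
Now compare coefficients of $h^iT^j$. Each $q_{i,j}(W_0\times D^{i-2,+})$ is additive in $x$ and in $y$, because the other two terms are. It vanishes for $j=0$, by \eqref{eq:classical}. Multiplying an input by $T$ multiplies all three terms by $T^2$, so the relation holds on all of $QH^*(M)$.
\end{proof}

\appendix
\section{Transversality and Gluing}\label{app}

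The only equivariant point in this appendix is that $v\ne-v$. Because of this, the condition $\nu_{-v}=\iota^*\nu_v$ does not constrain $\nu_v$ at any single $v$.

\subsection{Compactness and gluing}
The graph of a solution of \eqref{eq:CR} is holomorphic for a tame almost complex structure on $\cC\times M$. This structure equals $J$ on the fibres and makes the projection to $\cC$ holomorphic. By Gromov compactness \cite[Chapter 5]{MS}, $\cM_j$ is open in a compact space to which $ev$ extends continuously. We call the added points \emph{bubbled}. Each consists of a solution on $\widetilde C_m$ of some energy $j'<j$, and trees of $J$-holomorphic spheres in fibres $\{z\}\times M$, of total energy $j-j'$. The same holds for $\widetilde\cM_j(m)$ over compact intervals of $s$.

Let $D\subset\DM$ be an open stratum, consisting of curves with $e$ nodes, and let $\cM_j(D)$ be the part of $\cM_j$ over $D$.

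\begin{Fact}[Gluing]\label{fact:gluing}
Suppose that $\cM_j(D)$ is cut out transversely at a point, with $m\in D$, $v$ and $u$ allowed to vary. Near that point, $\cM_j$ is homeomorphic to an open subset of $\cM_j(D)\times\C^e$, and the $\C^e$-coordinates are the parameters on $\DM$ that smooth the nodes.
\end{Fact}

This is the gluing theorem for regular holomorphic curves \cite[Appendix B]{pardon}; see also \cite[Section 6]{RT} and \cite[Chapter 10]{MS}. It is applied to the graph in $\cC\times U\times M$, where $U\subset S^K$ is a chart identified with a ball in $\C^{K/2}$. The statement is local, so the free $G$-action plays no part in it.

\subsection{Transversality}
Let $I$ be $\{1\}$ or $\R-\{0\}$. For $j\in\Z$, let $\cU_j(D,I)$ be the space of $(s,m,v,u)$ such that $s\in I$, $m\in D$, and $u:\widetilde C_m\to M$ solves \eqref{eq:CR} with energy $j$.

\begin{lemma}\label{lem:trans}
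For generic $\nu$, each $\cU_j(D,I)$ is cut out transversely, and has dimension $\dim I+\dim D+K+2n(e+1)+2jN$. Its evaluation at the special points is transverse to any prescribed countable family of smooth maps into $M^{5+2e}$.
\end{lemma}
\begin{proof}
Let $\nu$ range over a separable Banach space of smooth equivariant families that is $C^0$-dense among all of them, such as Floer's $C_\varepsilon$-space. Linearise \eqref{eq:CR} at a solution. The variations of $u$ that vanish at the special points give a Fredholm operator to the $(0,1)$-forms of class $L^p$, $p>2$. A variation of $\nu$ contributes the restriction of $s\,\delta\nu_v$ to the graph of $u$. These restrictions are dense in $L^p$, because $s\ne0$, the term $\delta\nu_v$ is unconstrained, and the graph is embedded away from the nodes. The two kinds of variation together therefore give a surjective operator. So the universal moduli space is a Banach manifold, on which evaluation at the special points is a submersion. The Sard--Smale theorem finishes the proof.
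\end{proof}

Let $R_0=M\to M^2$ be the diagonal. For $d>0$, let $R_d\to M^2$ be evaluation on the disjoint union of all strata of simple $2$-pointed stable maps of energy between $1$ and $d$. By Fact \ref{fact:simple}, its image contains the evaluation of every $2$-pointed stable map of energy $d$, and
\begin{equation}\label{eq:R}
\dim R_d\le\dim R_0+2dN-2.
\end{equation}
We choose $\nu$ by Lemma \ref{lem:trans} so that the fibre products below are transverse.

\begin{proof}[Proof of Proposition \ref{propn:cycles}]
The space $\cM_j(D)$ is the fibre product of $\cU_j(D,\{1\})$ with a copy of $R_0$ at each node. So it is cut out transversely, and has dimension
$$d(D)=K+\dim D+2n+2jN.$$
By Fact \ref{fact:gluing}, $\cM_j$ is a topological manifold, and $ev$ is transverse to the submanifolds in (1).

Consider a bubbled point over $D$, with main part $u$ of energy $j'$. At each node, the two values of $u$ are joined by an element of some $R_d$. At each marked point, the value of $u$ is joined to the value of $ev$ by an element of some $R_d$. These integers $d$ have sum at most $j-j'$. So the image of the bubbled point comes from a fibre product of $\cU_{j'}(D,\{1\})$ with spaces $R_d$.

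Compare this with the fibre product having $j'=j$ and all $d=0$, which is $\cM_j(D)$. Replacing $j$ by $j'$ lowers the dimension by $2(j-j')N\ge2$. By \eqref{eq:R}, each positive $d$ raises it by at most $2dN-2$. The net loss is at least $2$. Hence the image $L$ of the bubbled points, which is compact, has dimension at most $d(D)-2$ over $D$. As $ev$ is proper away from $L$, it is a pseudocycle and (1) holds.

Now let $m$ be $m_1$ or $m_2$, and put $\tilde d=K+1+6n+2jN$. Let $\widetilde L$ be the image under $\widetilde{ev}$ of the bubbled points and of the points with $s=0$ that have a multiply covered component. This set is closed, and $\widetilde{ev}$ is proper away from it. Over $s\ne0$ it has dimension at most $\tilde d-2$, by the same count with $I=\R-\{0\}$ and all nine special points treated as marked. Over $s=0$ it has dimension at most $\tilde d-3$, by Fact \ref{fact:simple}.

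Away from $\widetilde L$, the space $\widetilde\cM_j(m)$ is a $\tilde d$-manifold. For $s\ne0$ this is Lemma \ref{lem:trans}. At $s=0$ each component is simple or constant, hence regular, and this also gives transversality to $\{s=0\}$. So $\widetilde{ev}$ is a pseudocycle, and the first pair in (2) is admissible.

Finally, let $Y=\{1\}\times(M^7)_G$. Transversality to $Y$ says that $\cM_j(\{m\})$ is cut out transversely, which we know. A bubbled map on $\widetilde C_m$ whose values match at the nodes is a bubbled map on $C_m$. So $p(\widetilde L\cap Y)$ lies in the part of $L$ over $m$, which has dimension at most $d(\{m\})-2$. Thus $(Y,p)$ is admissible.
\end{proof}

\begin{rmk}\label{rmk:unperturbed}
In \cite{wilkins} the count over $W_0$ is written with $\nu=0$, using simple stable maps. For $N\ge2$ it agrees with ours. To see this, let $s$ vary in \eqref{eq:CR} for nodal curves in the open stratum $D$ of $W_0$, and evaluate in $\R\times(M^5)_G$. For $s\ne0$ the count above bounds the limit set. At $s=0$, Fact \ref{fact:simple} shows that the simple maps with more than one node have dimension at most $d(D)-2$. It also shows that the maps that are not simple have an image of dimension at most
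$$K+2n+2(j-1)N+4\le d(D)-2.$$
So Lemma \ref{lem:restrict} applies at $s=0$ and at $s=1$, and the two classes in $H^*_G(M^5)$ are equal.

For $N=1$ a perturbation is in general needed to define the count. For example, let $E$ be the exceptional sphere in the blow-up of $\mathbb{CP}^2$ at a point. The maps that send both components of a curve in $D$ isomorphically onto $E$ form a family of dimension $12$, whereas the expected dimension is $10$. Their image $E^5$ has dimension $10$, so it cannot be put in an exceptional set. For every $N$, Theorem \ref{thm:main} shows that the correction term does not depend on the generic $\nu$ used.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{fukaya}
K.~Fukaya, \emph{Morse homotopy and its quantization}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, Amer. Math. Soc., 1997, 409--440.

\bibitem{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

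\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem{pardon}
J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. 20 (2016), 779--1034.

\bibitem{quillen}
D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971), 29--56.

\bibitem{RT}
Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995), 259--367.

\bibitem{SW}
P.~Seidel and N.~Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2102.06432.

\bibitem{SE}
N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50, Princeton Univ. Press, 1962.

\bibitem{wilkins}
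N.~Wilkins, \emph{A construction of the quantum Steenrod squares and their algebraic relations}, Geom. Topol. 24 (2020), 885--970; arXiv:1805.02438. Statement numbers refer to the arXiv version.

\bibitem{survey}
N.~Wilkins, \emph{A survey of equivariant operations on quantum cohomology for symplectic manifolds}, arXiv:2409.01743.

\end{thebibliography}

\end{document}
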